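\documentclass[preprint,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{$q$-Thermodynamics: the first law determines the ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tsallis ensemble is known to obey the first law, with a heat term of Clausius form. We prove the converse without assuming any formula for the entropy or the temperature. Among statistical weights that are normalized by a partition function and have one control parameter per observable, only $q$-exponentials satisfy Carath\'eodory's principle. For $M$ observables, $M+2$ microstates suffice, and this number is optimal. We also classify the ensembles that are normalized in any other way, show that the extension to noncommuting observables is unique, and obtain the corresponding converse for Vlasov quasi-stationary states.
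\end{abstract}

\maketitle

\section{Introduction}

Many systems remain for long times in stationary states that are not of the Gibbs form. Stellar systems, plasmas and other systems with long-range forces are the standard examples. A variety of distributions is used to describe such states, among them those of Tsallis \cite{tsallis}, Lynden-Bell \cite{lb} and Kaniadakis \cite{kani}, and the superstatistical ones \cite{beck}. It is natural to ask which of them support a thermodynamics.

Mart\'{\i}nez and Plastino \cite{MP} answered this question for Tsallis' distribution, in the optimal Lagrange multiplier (OLM) formulation \cite{TMP,OLM}. For any number of observables they derived the first law with heat term $T\,dS^R$, where $S^R$ is R\'enyi's entropy and $T$ is the physical temperature of Ref.~\cite{abe}. Further sufficient conditions followed. Plastino and Curado \cite{PC} showed that, for a \emph{given} entropic form, the first law is equivalent to the maximum entropy principle; see also Ref.~\cite{naudts}. Campisi and Bagci \cite{CB} proved that the kinetic temperature integrates the heat in the Tsallis ensemble, and Campisi \cite{campisi} found a larger class with this property. Carath\'eodory's principle has been used to attach temperatures to given nonadditive entropies \cite{JJT}.

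The converse statements known to us fix part of the thermodynamics in advance. Gao, Gallicchio and Roitberg \cite{GGR} take the entropy to be Shannon's. Gao \cite{gao} drops this assumption, but takes the parameters of the weight to be the temperature and the generalized forces themselves. Both arrive at the Boltzmann weight, and Gao remarks that a different averaging rule leads to the Tsallis weight. A mathematical relative of our problem is Gorman's classification of consumer demand with a price aggregator, developed by Fally and Ligon \cite{fally}. There, Slutsky symmetry plays the part that Maxwell relations play here.

We shall prescribe neither the entropy, nor the temperature, nor the forces. Our main result is that {\it an ensemble defined by a weight and a partition function, with one control parameter per observable, obeys the first law in Clausius form if and only if it is an OLM ensemble}. We then treat other normalizations, noncommuting observables, and steady states of the Vlasov equation. In each case the sufficiency part is known or elementary. The contribution of this paper is the necessity part.

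\section{Ensembles, heat and work}

\subsection{Expectation values}

Consider $N$ microstates and $M$ observables, the first of which is the energy. The values of the observables in microstate $n$ form a vector $x_n\in\R^M$, which we call a level. The mean values are
\begin{equation}
o=\sum_n P_n\,x_n ,\qquad U=o_1 .
\end{equation}
Here $P_n$ is the distribution with which averages are taken. It is the probability $p_n$ for ordinary averages, and the escort $p_n^q/\sum_m p_m^q$ for those of Ref.~\cite{TMP}. If $p_n$ is a normalized weight, so is its escort. Both rules are therefore covered by working with $P_n$.

A mean value changes partly because the levels move and partly because their occupation changes. The second part is the vector-valued form
\begin{equation}
\omega=\sum_n x_n\,dP_n=do-\sum_nP_n\,dx_n .
\end{equation}
For operators $\hat O=(\hat O_1,\dots,\hat O_M)$ averaged with a density matrix $\hat\sigma$, it reads $\omega=\Tr(\hat O\,d\hat\sigma)$.

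We say that the \emph{first law} holds if, locally, there are a smooth state function $S$ and smooth multipliers $\lambda\neq0$ such that
\begin{equation}
dS=\lambda\cdot\omega . \label{FL}
\end{equation}
Where $\lambda_1\ne0$ we put $T=1/\lambda_1$, and Eq.~(\ref{FL}) becomes
\begin{equation}
dU=T\,dS-T\sum_{j\ge2}\lambda_j\,do_j+T\sum_{j\ge 1}\lambda_j\langle dO_j\rangle .
\end{equation}
The first two terms are the heat and the work of Ref.~\cite{MP}. The last one is the work done in moving the levels. Such motions must be allowed, because at fixed levels every function $S(o)$ with nonzero gradient satisfies Eq.~(\ref{FL}).

\subsection{The OLM ensemble}

Put $r=(1-q)/q$. The escort of the OLM density matrix is
\begin{equation}
\hat\sigma=\frac{\hat\ell^{\,1/r}}{Z},\qquad \hat\ell=1-r\,b\cdot(\hat O-x_*),\qquad Z=\Tr\hat\ell^{\,1/r}, \label{OLM}
\end{equation}
with $x_*=o$ and with OLM multipliers $\lambda=(1+r)b$. Any other center $x_*$ gives the same states, as one sees on dividing $\hat\ell$ by its mean. We take $\hat\ell>0$, so that $N$ counts the states inside the cutoff. All real $r$ are allowed. The value $r=0$ is the Gibbs limit, and $r=-1$ is the limit $q=\infty$.

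Define $\phi_r$ by $\phi_r'(P)=(1-P^r)/r$, or $\phi_0'(P)=-\ln P$, and let $\Sigma_r=\Tr\phi_r(\hat\sigma)$. The identity $d\,\Tr\phi(\hat\sigma)=\Tr[\phi'(\hat\sigma)\,d\hat\sigma]$ requires no commutativity. Together with $\Tr d\hat\sigma=0$, it gives
\begin{equation}
d\Sigma_r=Z^{-r}\,b\cdot\omega . \label{dSigma}
\end{equation}
For $x_*=o$ one has $\Tr\hat\sigma^{1+r}=Z^{-r}$. R\'enyi's entropy of the OLM state is then $S^R=-r^{-1}\ln\Tr\hat\sigma^{1+r}=\ln Z$. If $r\ne-1$, it is a strictly monotone function of $\Sigma_r$, and Eq.~(\ref{dSigma}) is equivalent to
\begin{equation}
dS^R=(1+r)\,b\cdot\omega=\lambda\cdot\omega . \label{dSR}
\end{equation}
This is the first law of Ref.~\cite{MP}, with the levels free to move.

\subsection{Arbitrary ensembles}

There are $M+1$ constraints, counting normalization. We consider any smooth positive function $f$ with as many parameters:
\begin{equation}
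P_n=f(x_n;a),\qquad a=(a_0,\dots,a_M). \label{ens}
\end{equation}
A \emph{state} is a point $(x_1,\dots,x_N,a)$ with $\sum_nP_n=1$. It is \emph{regular} if the matrix
\begin{equation}
J_{ki}=\sum_n x_{nk}\,\frac{\partial f}{\partial a_i}(x_n;a),\qquad x_{n0}=1,\quad k,i=0,\dots,M,
\end{equation}
is invertible. The constraints then determine the parameters locally, so that $(x_1,\dots,x_N,o)$ are coordinates for the nearby states. Regularity also implies that the levels do not all lie in one hyperplane.

A piecewise smooth path of states is \emph{adiabatic} if $\omega=0$ along it. \emph{Carath\'eodory's principle} \cite{cara} holds at a state $s$ if $s$ has a neighborhood with the following property: there are states arbitrarily close to $s$ that cannot be reached from $s$ by an adiabatic path inside that neighborhood.

The first law implies this principle at regular states. Indeed, $S$ is constant on adiabatic paths, while $\partial S/\partial o=\lambda\neq0$.

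\section{The first law and its converse}

We begin with a consequence of Carath\'eodory's principle that is common to all ensembles (\ref{ens}). Near a regular state the adiabatic directions are spanned by the vector fields
\begin{equation}
V_{nj}=\frac{\partial}{\partial x_{nj}}+P_n\frac{\partial}{\partial o_j},
\end{equation}
whose commutators are
\begin{equation}
[V_{nj},V_{mk}]=(V_{nj}P_m)\frac{\partial}{\partial o_k}-(V_{mk}P_n)\frac{\partial}{\partial o_j}. \label{comm}
\end{equation}
We use the Chow--Rashevskii theorem \cite{chow}: if smooth vector fields and their commutators span every tangent space of a connected manifold, then any two points are joined by a piecewise smooth path tangent to the fields.

If the vectors (\ref{comm}) spanned all $M$ directions $\partial/\partial o_j$ at some state, they would do so nearby, and Carath\'eodory's principle would fail there. Hence, wherever the principle holds, some vector $\lambda\ne0$ is orthogonal to all of them:
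\begin{equation}
\lambda_k\,V_{nj}P_m=\lambda_j\,V_{mk}P_n\qquad\text{for all } n,m,j,k. \label{maxwell}
\end{equation}
These are Maxwell relations. If the first law holds, its multipliers satisfy them, because $V_{nj}S=0$.

Let $h(x)$ be any affine function. Along each $V_{mk}$ both $\sum_n dP_n$ and $\omega$ vanish, so that $\sum_nh(x_n)V_{mk}P_n=0$. Choose $k$ with $\lambda_k\ne0$, multiply Eq.~(\ref{maxwell}) by $h(x_n)$, and sum over $n$. We find that the vector $\xi=\sum_nh(x_n)V_{nj}$ annihilates every $P_m$. In words, {\it an adiabatic affine deformation of the levels leaves all occupations unchanged}. By Eq.~(\ref{ens}), with $v=-\xi a\in\R^{M+1}$, this means
\begin{equation}
h(x_m)\,\partial_jf(x_m;a)=v\cdot\partial_af(x_m;a),\qquad m=1,\dots,N. \label{closure}
\end{equation}
Here $\partial_j=\partial/\partial x_j$. The vector $v$ depends on $h$, on $j$ and on the state, but not on $m$.

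Equation (\ref{closure}) will be combined with a dimension count. Suppose that a space $\mathcal T$ of functions on an open subset of $\R^M$ has dimension at most $M+1$, and contains $h\,\partial_jf$ for all affine $h$ and all $j$. Suppose also that some directional derivative $f'=e\cdot\nabla f$ is not identically zero. Then
\begin{equation}
\mathcal T=\{hf':h\text{ affine}\},\qquad \nabla f=c\,f'\ \text{ with a constant vector } c. \label{count}
\end{equation}
The first equality holds because $f'\ne0$ on an open set, so that the functions $hf'$ already form a space of dimension $M+1$. It gives $\partial_jf=c_jf'$ with $c_j$ affine. But $c_j^2f'=c_j\partial_jf$ also belongs to $\mathcal T$. Thus $c_j^2$ is affine, and $c_j$ is constant.

\subsection{Ensembles with a partition function}

Let $D$ and $\Theta$ be connected open subsets of $\R^M$, and let
\begin{equation}
P_n=\frac{w(x_n;\theta)}{\sum_m w(x_m;\theta)},\qquad x_n\in D,\quad\theta\in\Theta. \label{weight}
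\end{equation}
This is the case of Eq.~(\ref{ens}) in which $a$ consists of $\theta$ and the partition function. The states are the points of $D^N\times\Theta$.

We call the weight \emph{admissible} if it is smooth and positive and if, for each $\theta$, it is nonconstant in $x$ and the functions $w,\partial_{\theta_1}w,\dots,\partial_{\theta_M}w$ are linearly independent on $D$. These conditions exclude infinite temperature and redundant parameters. No thermodynamic meaning is attached to $\theta$.

Let $N\ge M+2$, and suppose that Carath\'eodory's principle holds on a nonempty open set $\mathcal R$ of regular states. Assume that $\mathcal R$ is dense or that $w$ is real analytic.

Evaluate the $M+2$ functions $w$, $\partial_{\theta_i}w$, $h\,\partial_jw$ at the first $M+2$ levels. By Eq.~(\ref{closure}) the resulting determinant vanishes on $\mathcal R$. By continuity or by analyticity, it vanishes on all of $D^N\times\Theta$. For each $\theta$ these functions are therefore linearly dependent on $D$, and admissibility gives
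\[
h\,\partial_jw\in\mathcal T=\mathrm{span}\{w,\partial_{\theta_1}w,\dots,\partial_{\theta_M}w\}.
\]

Now apply Eq.~(\ref{count}). Since $w\in\mathcal T$, we have $w=\ell_0w'$ with $\ell_0$ affine, and $\ell_0$ has no zero in $D$ because $w>0$. Fix $x_*\in D$, and put $\ell=\ell_0/\ell_0(x_*)>0$ and $u=\ln w$. Then Eq.~(\ref{count}) says that
\begin{equation}
\nabla u=-\frac{b}{\ell},\qquad \ell\,\partial_{\theta_i}u\ \text{ is affine in } x, \label{two}
\end{equation}
where $b(\theta)=-\nabla u(x_*;\theta)\ne0$.

The symmetry of the Hessian of $u$ gives $b_j\partial_k\ell=b_k\partial_j\ell$. Hence $\nabla\ell=-rb$ for some number $r(\theta)$. This number is smooth in $\theta$, since $\partial_j\partial_ku(x_*)=-r\,b_jb_k$. With $t=b\cdot(x-x_*)$ we have $\ell=1-rt$, and integration yields
\begin{equation}
u=u(x_*;\theta)+L_r(t),\qquad L_r(t)=\frac{\ln(1-rt)}{r}=-t-\frac{rt^2}{2}-\cdots .
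\end{equation}

It remains to show that $r$ is constant. Differentiation gives
\begin{equation}
\ell\,\partial_{\theta_i}u=\ell\,\partial_{\theta_i}u(x_*;\theta)-\partial_{\theta_i}b\cdot(x-x_*)+(\partial_{\theta_i}r)\,\ell\,\partial_rL_r(t).
\end{equation}
The first two terms are affine in $x$, whereas $\ell\,\partial_rL_r=-t^2/2+O(t^3)$ is not. So Eq.~(\ref{two}) forces $\partial_{\theta_i}r=0$. We have reached the ensemble (\ref{OLM}), which obeys the first law by Eq.~(\ref{dSigma}). This proves the main result.

\medskip\noindent
{\bf Theorem 1.} {\it Let $w$ be admissible and $N\ge M+2$. Let $\mathcal R$ be a nonempty open set of regular states, which is required to be dense if $w$ is not real analytic. The following are equivalent.
\begin{enumerate}
\item Carath\'eodory's principle holds on $\mathcal R$.
\item The first law holds on $\mathcal R$, for some entropy and some multipliers.
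\item There is a constant $r$ such that, throughout $D\times\Theta$,
\[
w(x;\theta)=C(\theta)\,[1-r\,b(\theta)\cdot(x-x_*)]^{1/r},
\]
with the exponential understood for $r=0$.
\end{enumerate}}

For an analytic weight and $M=1$, it is thus enough to test one three-level system near one state. The bound on $N$ cannot be lowered (see the Appendix). Note also that an index $q$ that varies with the control parameters is excluded.

For $M=1$ the alternative to the Tsallis weight is a violation of Kelvin's postulate. Let $w$ be admissible and analytic, but not a $q$-exponential. The proof above used only Eq.~(\ref{maxwell}), so the commutators (\ref{comm}) cannot all vanish on an open set. Near a state where one of them is nonzero, there is an adiabatic path that restores the levels and lowers $U$. Heating at fixed levels closes the cycle. The cycle absorbs heat, rejects none, and delivers all of it as work.

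Under the normalization (\ref{weight}), this happens for the Kaniadakis weight with $\kappa\neq0$ and for $\exp[-(\theta x)^k]$ with $k\ne0,1$. By uniqueness of the Laplace transform, it also happens for every admissible superstatistical weight whose mixing law is neither a gamma law nor a point mass.

\subsection{How many Clausius relations?}

Two Clausius relations are discussed in Ref.~\cite{MP}, one for R\'enyi's entropy and one for Tsallis'. We can now list all of them.

Take any ensemble (\ref{ens}) with $N\ge M+2$, at a regular state where $\nabla f(x_n;a)\ne0$ for every $n$. We have
\[
V_{nj}P_m=\delta_{nm}\,\partial_jf(x_m;a)+\partial_af(x_m;a)\cdot V_{nj}a .
\]
If all these numbers vanished, the $M+1$ vectors $(\partial_{a_i}f(x_m;a))_m$ would span $\R^N$, which is impossible. So for some $n$ and $m$ the vector $(V_{nj}P_m)_j$ is nonzero, and Eq.~(\ref{maxwell}) makes $\lambda$ parallel to it. Hence {\it the direction of $\lambda$ is unique}.

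It follows that the division of $dU$ into heat and work is unique. Any two entropies have parallel differentials, so each is locally a function of the other. In Theorem 1 the only possibilities are
\begin{equation}
S=\chi(\Sigma_r),\qquad \lambda=\chi'(\Sigma_r)\,Z^{-r}\,b,\qquad \chi'\neq0, \label{all}
\end{equation}
with $Z=\sum_n\ell(x_n)^{1/r}$. The two relations of Ref.~\cite{MP} are two choices of $\chi$.

The conclusion of Ref.~\cite{gao} is a special case. If $r\ne0$, we can move the levels at fixed $\theta$ so that all the $\ell(x_n)$ are multiplied by one factor. This leaves $P_n$ and $\Sigma_r$ unchanged, but changes $Z^{-r}$. Therefore the multipliers (\ref{all}) can be functions of $\theta$ alone only for the Boltzmann weight.

\subsection{Ensembles without a partition function}

We return to the general form (\ref{ens}). A single level can no longer be moved freely at fixed $a$, and we need one more microstate. Let $N\ge M+3$. Call a regular state \emph{generic} if the $P_n$ are distinct, if $\nabla f(x_n;a)\ne0$ for all $n$, and if any $M+1$ levels are affinely independent. Suppose that Carath\'eodory's principle holds near a generic state with parameters $a^0$. Choose $e$ so that $f'=e\cdot\nabla f$ is nonzero at every level.

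We first show that the vectors $v$ in Eq.~(\ref{closure}) depend on the state only through $a$. By that equation, the $M+1$ vectors $(\partial_{a_i}f(x_m))_m$ span a space that contains all the vectors $(h(x_m)f'(x_m))_m$. The latter form a space of dimension $M+1$, so the two spaces coincide. By affine independence of the levels, any $M+1$ of the $N$ equations (\ref{closure}) then determine $v$. Thus $v$ can be written as a smooth function of $a$ and of any $M+1$ levels we like.

At fixed $a$ the allowed displacements form the hyperplane $\sum_n\nabla f(x_n)\cdot dx_n=0$. It is spanned by displacements of at most two levels. Each of these leaves $M+1$ levels at rest, and so gives $dv=0$. Hence $v=v(a)$ locally.

We may vary $a$ and any one level freely, since a second level can restore the normalization. Therefore $h\,\partial_jf=v(a)\cdot\partial_af$ holds identically for $a$ near $a^0$ and $x$ in a union of small balls about the levels. Equation (\ref{count}), applied on this union, gives
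\begin{equation}
\nabla f=c(a)f',\qquad \partial_{a_i}f=h_i(x;a)f',\qquad c\cdot e=1,
\end{equation}
with $h_i$ affine in $x$.

On each ball, $f$ is then a strictly monotone function of $c\cdot x$. We write $c(a)\cdot x=X(f;a)$, where $X(\,\cdot\,;a)$ is defined on disjoint intervals about the $P_n$. Differentiating along $e$ gives $f'\,\partial_PX=1$. Differentiating with respect to $a_i$ then gives
\[
(\partial_{a_i}X)(f;a)=\partial_{a_i}c\cdot x-h_i(x;a).
\]
The right side is the same affine function on all the balls. Within a ball, the left side depends on $x$ only through $c\cdot x$. Consequently
\begin{equation}
\partial_{a_i}X=A_i(a)+B_i(a)X ,
\end{equation}
with coefficients independent of $P$. Integration of this linear equation along the segment from $a^0$ to $a$ gives $X(P;a^0)=\alpha(a)+\beta(a)X(P;a)$, with $\beta>0$. Setting $\phi'(P)=X(P;a^0)$ and $b=\beta c$, we obtain
\begin{equation}
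\phi'\big(f(x;a)\big)=\alpha(a)+b(a)\cdot x ,\qquad \phi''\ne0. \label{maxent}
\end{equation}
Conversely, Eq.~(\ref{maxent}) implies $b\ne0$ and $d\sum_n\phi(P_n)=b\cdot\omega$. We have proved:

\medskip\noindent
{\bf Theorem 2.} {\it Let $N\ge M+3$. Near a generic state of an ensemble (\ref{ens}), Carath\'eodory's principle, the first law, and the existence of a representation (\ref{maxent}) are equivalent. When they hold, every entropy is locally a function of $\sum_n\phi(P_n)$.}
\medskip

The last sentence follows from the uniqueness of the direction of $\lambda$. Equation (\ref{maxent}) is the condition for $\sum_n\phi(P_n)$ to be stationary under the constraints. Thus the trace form of the entropy and its variational equation, which are assumed in Refs.~\cite{PC,naudts}, both follow from Carath\'eodory's principle.

Any strictly monotone profile is allowed here, provided that the normalization is placed inside its argument. The $q$-exponential is known to admit both kinds of normalization \cite{WZ}, in agreement with Theorem 1.

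\subsection{Noncommuting observables}

A function of several commuting observables has many extensions to noncommuting ones. We show that the first law selects exactly one.

A quantum ensemble is a smooth assignment $(\hat O,o)\mapsto\hat\sigma$ of positive definite $N\times N$ density matrices, with $\Tr(\hat\sigma\hat O)=o$. Let $N\ge M+2$. We work near a base point at which the $\hat O_j$ commute, the operators $1,\hat O_1,\dots,\hat O_M$ are linearly independent, and $\hat\sigma$ has simple spectrum. Let $\phi$ be smooth on $(0,1)$ with $\phi''<0$. Suppose that, for commuting observables,
\begin{equation}
\phi'(\hat\sigma)=\alpha+b\cdot\hat O\quad\text{for some }\alpha,b . \label{quantum}
\end{equation}
Assume that the first law holds near the base point.

On observables diagonal in a fixed basis we have the classical ensemble $f=(\phi')^{-1}(\alpha+b\cdot x)$. Its matrix $J$ is negative definite, and $b\ne0$. Both $b$ and $\lambda$ are multipliers for it. By the uniqueness shown above, $b$ is parallel to $\lambda$ at all commuting points near the base point. In particular, $\lambda\cdot\hat O$ has simple spectrum at the base point, and hence near it.

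For a fixed $M$-tuple $\hat Y$ of Hermitian matrices, let
\[
V_Y=\partial_Y+\sum_j\Tr(\hat\sigma\hat Y_j)\,\frac{\partial}{\partial o_j},
\]
where $\partial_Y$ displaces $\hat O$ along $\hat Y$. The first law gives $V_YS=0$ and $\partial S/\partial o=\lambda$. From $[V_Y,V_{Y'}]S=0$ and $\partial_{o_k}(V_YS)=0$ we get
\begin{align}
\Tr[(V_Y\hat\sigma)\,\lambda\cdot\hat Y']&=\Tr[(V_{Y'}\hat\sigma)\,\lambda\cdot\hat Y], \label{q1}\\
V_Y\lambda_k&=-\Tr[(\partial_{o_k}\hat\sigma)\,\lambda\cdot\hat Y]. \label{q2}
\end{align}
By Eq.~(\ref{q2}), the matrix $\lambda\cdot\hat Y$ obeys a homogeneous linear differential equation along the flow of $V_Y$. If it vanishes initially, it remains zero, and $\lambda$ is constant. Since $\lambda\cdot\hat Y'$ is an arbitrary Hermitian matrix, Eq.~(\ref{q1}) then shows that $\hat\sigma$ is constant too.

Now take any point close to the base point, and let $\hat\Pi_n$ be the spectral projections of $\lambda\cdot\hat O$. They have rank one, so the operators $\hat O_j'=\sum_n\hat\Pi_n\hat O_j\hat\Pi_n$ commute. The tuple $\hat Y=\hat O'-\hat O$ is small and satisfies $\lambda\cdot\hat Y=0$. In unit time the flow of $V_Y$ carries $\hat O$ to $\hat O'$ without changing $\hat\sigma$ or $\lambda$.

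At the end point Eq.~(\ref{quantum}) holds with $b$ parallel to $\lambda$, so that $b\cdot\hat O'=b\cdot\hat O$. It therefore holds at the starting point as well. Conversely, Eq.~(\ref{quantum}) gives $d\,\Tr\phi(\hat\sigma)=b\cdot\omega$.

\medskip\noindent
{\bf Theorem 3.} {\it Let $N\ge M+2$, and let a quantum ensemble satisfy Eq.~(\ref{quantum}) for commuting observables. Near a base point as above, it obeys the first law if and only if it satisfies Eq.~(\ref{quantum}) for all observables.}
\medskip

With $\phi=\phi_r$, Theorems 1 and 3 lead from an unspecified weight to the operator (\ref{OLM}) on which Ref.~\cite{MP} is based. For $r=0$ this operator is the non-Abelian thermal state, which was obtained by other arguments in Ref.~\cite{nats}.

\subsection{Quasi-stationary states}

So far every level could be moved. We now consider a mechanical system in which only an external potential $V$ is controlled.

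Particles of unit mass, with positions $y$ and velocities $v$ in $\R^\nu$, interact through a symmetric mean-field potential $K$. Their quasi-stationary states are described by steady solutions of the Vlasov equation \cite{lb,CS}. We consider a two-parameter family of unit total mass,
\begin{equation}
f=F(\epsilon;a),\qquad \epsilon=\tfrac12v^2+\Phi(y),\qquad \Phi=V+K*\varrho,\qquad a\in\R^2, \label{vlasov}
\end{equation}
where $\varrho=\int f\,dv$. A given $\Phi$ is produced by $V=\Phi-K*\varrho$, so we use $\Phi$ as the independent variable. It is smooth and tends to $+\infty$ at infinity, and we vary it by smooth functions $\varphi$ of compact support.

We write $F'=\partial_\epsilon F$ and $\A[g](y)=\int g(\epsilon)\,dv$. By Abel inversion, $\A[g]=0$ implies $g(\epsilon)=0$ for $\epsilon>\min\Phi$. We assume that $F\ge0$ is of class $C^2$ and nonincreasing in $\epsilon$. We also assume that $F$ and its derivatives decay fast enough for this inversion, for integration by parts, and for differentiating twice under the integrals below.

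If $E$ is the total energy and $\mathcal U=\iint\epsilon f$, the heat is
\begin{equation}
d'Q=dE-\int\varrho\,dV=\iint\epsilon\,df=d\,\mathcal U-\int\varrho\,d\Phi .
\end{equation}
A state is regular if the matrix $J_{ki}=\iint\epsilon^k\,\partial_{a_i}F$, with $k,i=0,1$, is invertible. We call the heat \emph{integrable} if it has a local integrating factor at every regular state, on every finite-dimensional family of potentials $\Phi+\sum_it_i\varphi_i$.

Suppose that the heat is integrable. The adiabatic fields are $V_\varphi=\partial_\varphi+(\int\varphi\varrho)\,\partial/\partial\mathcal U$. Their commutators point along $\partial/\partial\mathcal U$ and must therefore vanish. So $V_\varphi\int\psi\varrho$ is symmetric in $\varphi$ and $\psi$.

Along $V_\varphi$ we have $\iint df=\iint\epsilon\,df=0$, which determines $V_\varphi a$. This gives
\begin{equation}
V_\varphi\!\int\!\psi\varrho=\int\psi\varphi\,g_0-\sum_{k=0,1}\Big(\int\psi\,\eta_k\Big)\Big(\int\varphi\,g_k\Big),
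\end{equation}
where $g_k=\A[\epsilon^kF']$ and $\eta_k=\sum_i\A[\partial_{a_i}F]\,(J^{-1})_{ik}$.

The functions $F'$ and $\epsilon F'$ are linearly independent, and hence so are $g_0$ and $g_1$. Choose $\varphi_l$ with $\int\varphi_l\,g_k=\delta_{kl}$. Symmetry in $\varphi_l$ and an arbitrary $\psi$ gives $\eta_l=\sum_k(\int\varphi_l\eta_k)\,g_k$. Abel inversion then yields
\begin{equation}
\partial_{a_i}F=[A_i(a)+B_i(a)\epsilon]\,F'\qquad(\epsilon>\min\Phi). \label{transport}
\end{equation}

Fix a regular state with parameters $a^0$. Lower its potential slightly near a minimum, and use a second perturbation to restore the mass. In this way every $a$ near $a^0$ occurs in a regular state, and Eq.~(\ref{transport}) holds for all these $a$ on a common, slightly larger range of energies. The coefficients are $C^1$, since they are determined by the equation at two energies. The characteristics are affine maps of $\epsilon$. Hence, near the given state,
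\begin{equation}
F(\epsilon;a)=G(z),\qquad z=\alpha(a)+\beta(a)\epsilon,\qquad\beta>0, \label{casimir}
\end{equation}
with $G=F(\,\cdot\,;a^0)$.

Conversely, assume Eq.~(\ref{casimir}). Put $\Gamma(z)=\int_z^\infty G$ and $S_G=\iint(zG+\Gamma)$. Then $dS_G=\iint z\,dG=\beta\,d'Q$, so the heat is integrable. These families are the extremals of Casimir functionals \cite{CS}, and Lynden-Bell's distribution is one of them.

Finally we ask when the kinetic temperature $T_{\rm kin}=\nu^{-1}\iint v^2f$ integrates the heat. If it does, Eq.~(\ref{casimir}) holds. An integration by parts in $v$ gives $T_{\rm kin}=I/\beta$, with $I=\iint\Gamma$. Thus
\begin{equation}
\frac{d'Q}{T_{\rm kin}}=\frac{dS_G}{I}. \label{kin}
\end{equation}
This form is closed exactly when $dI=\kappa\,dS_G$ at each state, where $\kappa=\beta^{-1}\partial I/\partial\mathcal U$.

Apply this condition to a displacement $\varphi$ at fixed $a$. Such a displacement conserves the mass to first order if $\int\varphi\,\A[G']=0$. For all these $\varphi$ we obtain $\int\varphi\,\A[G+\kappa zG']=0$. So $\A[G+\kappa zG']$ is a multiple of $\A[G']$, and there is a number $\mu$ such that
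\begin{equation}
(\mu+\kappa z)\,G'=-G . \label{ode}
\end{equation}
Put $r=-\kappa$. Since $G$ is continuous and nonincreasing, $G=C(\mu-rz)_+^{1/r}$, or $G=Ce^{-z/\mu}$ if $r=0$. The finiteness of $\Gamma$ requires $r>-1$, that is, $q>0$.

Conversely, Eq.~(\ref{ode}) gives $d\Gamma=(\mu+\kappa z)\,dG$, and so $dI=\kappa\,dS_G$. It also gives $\Gamma\propto G^{1+r}$. For $r\neq0$, Eq.~(\ref{kin}) becomes
\begin{equation}
\frac{d'Q}{T_{\rm kin}}=d\Big(-\frac1r\ln\iint f^{1+r}\Big)=dS^R . \label{final}
\end{equation}
For $r=0$ one has $I=\mu$, and the right side is $-d\iint f\ln f$.

\medskip\noindent
{\bf Theorem 4.} {\it Under the assumptions of this subsection, the family (\ref{vlasov}) has integrable heat if and only if it has the form (\ref{casimir}) near each regular state. The form $d'Q/T_{\rm kin}$ is locally exact if and only if, in addition, $G$ is a $q$-exponential or the exponential. In that case Eq.~(\ref{final}) holds.}
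\medskip

Comparison with Eq.~(\ref{dSR}) shows that $T_{\rm kin}$ is then the OLM temperature. If $K=0$ and $\nu$ is the number of degrees of freedom, $f$ is an ensemble for a many-body Hamiltonian. Theorem 4 is therefore also the converse, for two-parameter ensembles, of the heat theorem of Campisi and Bagci \cite{CB}.

\section{Conclusions}

The first law found for the OLM ensemble in Ref.~\cite{MP} characterizes that ensemble. For ensembles with one parameter per constraint we have shown the following.

\begin{enumerate}
\item If the normalization is by a partition function, Carath\'eodory's principle forces a $q$-exponential of a linear combination of the observables, with constant $q$. Heat and work are then unique, and the entropy is unique up to reparametrization.
\item For an arbitrary normalization, the same principle forces the variational equation of a trace-form entropy.
\item The first law fixes the extension to noncommuting observables.
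\item Among two-parameter families of Vlasov steady states, the kinetic temperature is a Clausius temperature only for the polytropic and isothermal ones.
\end{enumerate}

The conclusion of Theorem 1 is global, while those of Theorems 2--4 are local. All four concern exact identities along quasi-static paths within a given family. They do not assert that a particular dynamics keeps a system in that family. Nor do they prevent other weights from obeying the first law approximately in large systems.

\section{Appendix: Borderline cases}

The following examples show what happens when the counting hypotheses are relaxed.

\begin{enumerate}
\item {\it Theorem 1 fails for $N=M+1$.} At a regular state the levels are affinely independent. There are then smooth $\alpha$ and $\lambda\ne0$ with $\alpha+\lambda\cdot x_n=\delta_{n1}$. Hence $dP_1=\lambda\cdot\omega$, and every weight obeys the first law. For $N\le M$ there are no regular states.

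\item {\it Theorem 2 fails for $M=1$ and $N=3$.} Define $f=\frac13+t$ by
\[
x=a_0-t-a_1t^3,\qquad a_1>0,\quad |t|<\tfrac13 .
\]
Normalization means $t_1+t_2+t_3=0$. With $s=\sum_nt_n^2$, this implies $t_n^3=\frac12st_n+t_1t_2t_3$ and $\sum_nt_n^4=\frac12s^2$. Therefore
\[
\omega=-\tfrac14\,(2+a_1s)\,ds,
\]
and the first law holds with $S=-s$.

The states with distinct $t_n$ are generic. Indeed, $\partial_af=(1,-t^3)/(1+3a_1t^2)$, and both $t_n^3$ and $x_n$ are nonconstant affine functions of $t_n$. So $J$ is a positive definite Gram matrix multiplied by invertible matrices.

Nevertheless Eq.~(\ref{maxent}) fails. It would make $\phi'(\frac13+t)$ a cubic polynomial in $t$ whose cubic and linear coefficients have the ratio $a_1$, and this for every $a_1$ in an interval.

\item {\it One more parameter removes the restriction on the weight.} This construction is Campisi's \cite{campisi}, written here for $M$ observables. Take any smooth $\Gamma$ with $\Gamma'<0$, and let
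\[
P_n=-\frac1Z\,\Gamma'\big(b\cdot(x_n-o)\big),
\]
where $o$ is the self-consistent mean. The $M+2$ parameters are $b$, $b\cdot o$ and $Z$. Since $\sum_nP_n(x_n-o)=0$, we have
\[
d\sum_n\Gamma\big(b\cdot(x_n-o)\big)=Z\,b\cdot\omega ,
\]
whatever the function $\Gamma$.
\end{enumerate}

\end{document}
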